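\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,array,booktabs,microtype,enumitem}
\usepackage{cite}
\usepackage{tikz}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}

\title{An 8-flow theorem for the reconfiguration of nowhere-zero flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Can every nowhere-zero flow of a graph be turned into every other one by changing the values on one cycle at a time,
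without ever creating a zero? Esperet, Hendrey, Lagoutte, Marseloo, Norin and Steiner asked this for flows with values
in a finite abelian group $A$ and for integer $k$-flows. They showed that the answer can be no for $A=\Z_5$ and for
$k=5$. The answer was known to be yes, in every graph, when $|A|\ge 3024$. We prove that it is yes, in every graph, when
$|A|\ge 8$ and $A$ is not $\Z_3\times\Z_3$. This decides the question for all finite abelian groups except three:
$\Z_6$, $\Z_7$ and $\Z_3\times\Z_3$. For integer flows, we prove that the answer is yes for every even $k\ge 8$ and
every odd composite $k\ge 15$. In particular, Jaeger's 8-flow theorem has a reconfiguration version, both for groups
and for integers. The proof is topological. We represent $A$-flows by lattice points in a product of at least three
copies of the space of real flows, and we enclose the points that give a zero on an edge in disjoint open convex sets.
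A homology computation shows that these sets cannot separate the space. For integer flows, we show that a change modulo
$k$ by a divisor of $k$ can always be carried out by a sequence of integer changes.
\end{abstract}

\section{Introduction}\label{sec:intro}

This paper proves a reconfiguration version of Jaeger's theorem \cite{Jaeger} that every graph without a bridge has a
nowhere-zero $8$-flow: any two such flows are joined by changes along cycles that never create a zero. It proves the same
for flows with values in any finite abelian group of order at least $8$, with one possible exception.

Graphs are finite and may have loops and parallel edges, and every edge has a fixed reference direction. For an abelian
group $A$, an \emph{$A$-flow} of a graph $G$ is a map $f\colon E(G)\to A$ whose inflow equals its outflow at every
vertex. It is \emph{nowhere-zero} if it does not take the value $0$. A \emph{step} with \emph{value} $t\ne0$ leads from
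one nowhere-zero $A$-flow to another by sending an additional amount $t$ around a cycle. We write $\cF(G,A)$ for the
graph whose vertices are the nowhere-zero $A$-flows of $G$ and whose edges are the steps. A \emph{$k$-flow} is a
nowhere-zero $\Z$-flow whose values are less than $k$ in absolute value, and $\cF(G,k)$ is the subgraph of $\cF(G,\Z)$
induced by the $k$-flows. If $\cF(G,A)$ or $\cF(G,k)$ is connected, $G$ is called \emph{$A$-flow-connected} or
\emph{$k$-flow-connected}, respectively. The graph with no vertex counts as connected, so a graph with a bridge has both
properties trivially.

These notions are due to Esperet, Hendrey, Lagoutte, Marseloo, Norin and Steiner \cite{EHLMNS}. Their main questions
\cite[Problems~1.1--1.4]{EHLMNS}, taken up by Cranston, Li, Su, Wang and Xu \cite{CLSWX}, concern the groups $A$ and
the integers $k$ for which \emph{every} graph is flow-connected.

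\begin{theorem}\label{thm:main}
Let $G$ be a graph.
\begin{itemize}
\item[(a)] If $A$ is a finite abelian group with $|A|\ge 8$ and $A\not\cong\Z_3\times\Z_3$, then $G$ is
$A$-flow-connected.
\item[(b)] If $k\ge 8$ is composite and $k\ne 9$, then $G$ is $k$-flow-connected.
\item[(c)] For every $k\ge 7$, all $k$-flows of $G$ lie in one component of $\cF(G,k+1)$.
\end{itemize}
\end{theorem}

Part~(a) is proved in Section~\ref{sec:groups}, and parts~(b) and~(c) in Section~\ref{sec:int}. The table sets them
beside earlier results. The entries marked $*$ come from earlier work of Goel; we quote them from the summary in
\cite[Section~1]{Goel} and do not use them.

\begin{center}
\small
\begin{tabular}{@{}>{\raggedright\arraybackslash}p{0.62\textwidth}@{\hspace{0.03\textwidth}}>{\raggedright\arraybackslash}p{0.35\textwidth}@{}}
\toprule
Earlier results & This paper\\
\midrule
\multicolumn{2}{@{}l}{\emph{Flows with values in a finite abelian group $A$}}\\
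\addlinespace[0.3ex]
All graphs: $A=\Z_2^8$, and $|A|\ge 1.15\times10^{694}$ \cite{EHLMNS} (the bound is stated in \cite{CLSWX}).\newline
All graphs$^*$: $|A|\ge 3024$, and some smaller groups such as $\Z_{55}$.\newline
Planar graphs: $|A|\ge 7$ \cite{EHLMNS}.\newline
Graphs with all degrees even: $|A|\ge 4$ \cite{Goel}.
& All graphs: $|A|\ge 8$, except $\Z_3\times\Z_3$ (Theorem~\ref{thm:main}~(a)).\\
\addlinespace
\multicolumn{2}{@{}l}{\emph{Integer $k$-flows}}\\
\addlinespace[0.3ex]
All loopless graphs$^*$: some values of $k$, such as $729$.\newline
Planar graphs: $k\ge 7$ \cite{EHLMNS}.\newline
Graphs with all degrees even: $k\ge 4$ \cite{Goel}.
& All graphs: even $k\ge 8$ and odd composite $k\ge 15$ (Theorem~\ref{thm:main}~(b)).\\
\bottomrule
\end{tabular}
\end{center}

Part~(a) is false for every group of order $3$, $4$ or $5$. For $\Z_3$, take two vertices joined by three edges: there
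are two nowhere-zero flows, and they differ on all three edges. For $\Z_4$, take $K_4$ \cite[Section~2.4]{EHLMNS}. For
$\Z_2\times\Z_2$, take $K_{3,3}$. Its nowhere-zero flows are its twelve proper $3$-edge-colorings; any two color classes
form a Hamilton cycle, so steps only permute the three colors. For $\Z_5$, see \cite[Theorem~3.4]{EHLMNS}. Every
$k$-flow-connected graph is $\Z_k$-flow-connected \cite[Observation~2.5]{EHLMNS}, so the conclusion of part~(b) is false for
$k=3,4,5$. If $|A|\le 2$, no graph has two nowhere-zero $A$-flows. Thus exactly three groups are left:
\[
\Z_6,\qquad \Z_7,\qquad \Z_3\times\Z_3 .
\]
We do not decide these. Nor do we decide whether every graph is $k$-flow-connected when $k$ is $6$, $9$ or a prime
greater than $5$.

\paragraph{Three further theorems.} First, few step values are needed (Theorem~\ref{thm:values}). For $\Z_k$ with
$k\ge 8$, the values $\pm1,\pm2,\pm4$ suffice in every graph. Second, in a $3$-edge-connected graph the forbidden value
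$0$ can be replaced by an arbitrary forbidden value on each edge (Theorem~\ref{thm:forbidden}). This is the setting of
Jaeger, Linial, Payan and Tarsi \cite{JLPT}, who proved that such flows exist when $|A|\ge 6$. Third, Esperet et al.\
conjectured that every $\Z_k$-flow-connected graph is $k$-flow-connected \cite[Problem~2.6]{EHLMNS}. For $3\le k\le 5$
this follows from \cite[Proposition~7.7]{Goel}. We prove it for every composite $k\ne 9$, including $k=6$
(Theorem~\ref{thm:equiv}).

\paragraph{Outline of the proof.}
Take $A=\Z_k$ with $k\ge 8$. Every $A$-flow is the residue of $x_1+2x_2+4x_3$ for some integer flows $x_1,x_2,x_3$. Let
$W$ be the space of all triples $x=(x_1,x_2,x_3)$ of real flows, cut into polytopes by the hyperplanes on which some
$x_i(e)$ is an integer. The vertices of these polytopes are the triples of integer flows, and moving along an edge of a
polytope sends $1$, $2$ or $4$ around a cycle of $G$ (Lemma~\ref{lem:cells}).

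A vertex $x$ gives the value $0$ on an edge $e$ of $G$ when the point $x(e)\in\Z^3$ solves $p_1+2p_2+4p_3\equiv0$ modulo
$k$. Around each solution we place an open cube of side $2$, and we delete from $W$ all $x$ such that some $x(e)$ lies
in a cube. It is enough to show that what remains is connected. Because $k\ge 8$, the cubes are disjoint;
Figure~\ref{fig:cubes} shows the same construction in dimension $2$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.85]
  \begin{scope}
    \clip (-0.4,-0.4) rectangle (7.4,4.4);
    \draw[thick] (-1,-1) grid (8,5);
    \foreach \x/\y in {0/0,5/0,3/1,8/1,1/2,6/2,-1/3,4/3,2/4,7/4,2/-1,7/-1,0/5,5/5} {
      \filldraw[fill=black!14,draw=black,thick] (\x-1,\y-1) rectangle (\x+1,\y+1);
    }
  \end{scope}
  \foreach \x in {0,...,7} {
    \foreach \y in {0,...,4} {
      \pgfmathtruncatemacro{\val}{mod(\x+2*\y,5)}
      \node[circle,draw,fill=white,inner sep=1pt,font=\scriptsize] at (\x,\y) {$\val$};
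    }
  }
\end{tikzpicture}
\caption{The point $(p_1,p_2)$ is labeled with $p_1+2p_2$ modulo $5$. The open squares of side $2$ around the points
with label $0$ (gray) are disjoint. A walk along the lines drawn changes the label by $\pm1$ or $\pm2$ at each move and
never meets the label $0$.}
\label{fig:cubes}
\end{figure}

Let $X$ be a non-empty set of edges. As the cubes are disjoint, the set of points that are deleted by every edge of $X$
falls into disjoint convex pieces. Each piece is bounded in $3r(X)$ dimensions, where $r(X)$ is the dimension of the
space of restrictions of real flows to $X$. Once edges are discarded whose constraints repeat those of other edges, we
have $3r(X)>|X|$ (Lemma~\ref{lem:rank}). A short induction with the long exact sequence of homology turns these
inequalities into connectedness (Proposition~\ref{prop:avoid}). The proof gives no useful bound on the number of steps.

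The count in Lemma~\ref{lem:rank} is the one behind Jaeger's theorem \cite{Jaeger}, where it is used to cover the edges
by three complements of spanning trees. Proposition~\ref{prop:avoid} is an argument of Mayer--Vietoris type, in the
spirit of Lebesgue's covering theorem and of the topological Hall theorem \cite{AH,Meshulam}. The principle that a
topological Hall condition with an excess of one yields a connected reconfiguration graph is due to Wdowinski
\cite[Theorem~2.2]{Wdowinski}, who proved it for colorful simplices. Subdivisions of a single space of real flows by
hyperplanes have been used to count nowhere-zero flows \cite{BZ,BS}. The new ingredient here is the product of several
such spaces, together with the disjoint cubes.

For integer flows, a chain of steps modulo $k$ has to be lifted to $\cF(G,k)$. Goel \cite[Section~7]{Goel} did this for
steps with values $\pm1$ and $\pm2$, and we follow his scheme. Our chains need a third value. We show that a step whose
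value divides $k$ can be replaced by a chain of steps, along other cycles, each of which lifts
(Lemma~\ref{lem:divisor}). A composite $k\ge 8$ other than $9$ has a divisor that can serve as the third value.

\section{Definitions and results}\label{sec:words}

\paragraph{Graphs.} A \emph{cycle} is a connected $2$-regular subgraph, possibly a loop or a pair of parallel edges. It
is \emph{directed} once a direction of traversal is chosen. An \emph{edge cut} of a connected graph is the set of edges
between a non-empty proper subset of the vertices and its complement. A connected graph is \emph{$3$-edge-connected} if
all its edge cuts have at least three edges. We write $c(G)$ for the number of components of $G$.

\paragraph{Flows.} An $A$-flow may have zeros unless it is called nowhere-zero; a $k$-flow never has zeros. The
$\Z$-flows and the $\R$-flows are called \emph{integer flows} and \emph{real flows}. For a directed cycle $Q$, the
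integer flow $\chi_Q$ sends one unit around $Q$. Thus $\chi_Q(e)=\pm1$ on the edges of $Q$, with the sign $+$ where the
traversal follows the reference direction, and $\chi_Q(e)=0$ elsewhere. A step with value $t$ is a pair of nowhere-zero
flows $f$ and $f+t\chi_Q$. By reversing $Q$, it is also a step with value $-t$.

\paragraph{Rank.} The real flows of $G$ form a vector space $\cV$ of dimension $|E(G)|-|V(G)|+c(G)$. For
$X\subseteq E(G)$, the \emph{rank} $r(X)$ is the dimension of the space $\cV|_X$ of restrictions of real flows to $X$.
The kernel of the restriction map is the space of real flows of $G-X$, so
\begin{equation}\label{eq:rank}
r(X)=|X|-c(G-X)+c(G).
\end{equation}

\begin{definition}\label{def:diss}
Elements $a_1,\dots,a_q$ of an abelian group $A$ are \emph{dissociated} if
$\varepsilon_1a_1+\dots+\varepsilon_qa_q\ne0$ for every non-zero vector $\varepsilon\in\{-1,0,1\}^q$. If they also
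generate $A$, they are \emph{dissociated generators} of $A$.
\end{definition}

Besides Theorem~\ref{thm:main}, we prove the following.

\begin{theorem}\label{thm:values}
Let $a_1,\dots,a_q$ be dissociated generators of a finite abelian group $A$, with $q\ge 3$. In every graph, any two
nowhere-zero $A$-flows are joined by a chain of steps with values in $\{\pm a_1,\dots,\pm a_q\}$.
\end{theorem}

\begin{theorem}\label{thm:forbidden}
Let $A$ be a finite abelian group with $|A|\ge 8$ and $A\not\cong\Z_3\times\Z_3$. Let $G$ be $3$-edge-connected, and let
$\varphi\colon E(G)\to A$ be any map. Then any two $A$-flows that differ from $\varphi$ on every edge are joined by a
sequence of such flows in which consecutive flows differ only on a cycle.
\end{theorem}

\begin{theorem}\label{thm:equiv}
Let $k\ne 9$ be composite. A graph is $k$-flow-connected if and only if it is $\Z_k$-flow-connected.
\end{theorem}

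Sections~\ref{sec:avoid} and~\ref{sec:complex} contain the topological argument. Section~\ref{sec:groups} derives
Theorems~\ref{thm:values} and~\ref{thm:forbidden} from it, and Section~\ref{sec:int} proves Theorem~\ref{thm:equiv}.

\section{Convex sets that do not separate a space}\label{sec:avoid}

This section proves Proposition~\ref{prop:avoid}, which does not mention graphs. Let $W$ be a real vector space of
finite dimension, and fix a locally finite complex of convex polytopes whose union is $W$. A \emph{cell} is the relative
interior of one of these polytopes, and a \emph{$j$-cell} is a cell of dimension $j$. The cells partition $W$ and make it
a regular CW complex. A closed union of cells is a subcomplex.

All homology has coefficients in $\Z_2$; see \cite[Chapter~2]{Hatcher} for the standard facts that we use. If
$L\subseteq K$ are subcomplexes, then $H_*(K,L)$ is the homology of the \emph{cellular chain complex} of $(K,L)$. This
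chain complex has the cells in $K\setminus L$ as a basis, and the boundary of a cell is the sum of those of its facets
that are not in $L$. The dimension of $H_0(K)$ is the number of components of the graph formed by the $0$-cells and the
$1$-cells of $K$.

\begin{definition}\label{def:tube}
Let $d\ge1$. A \emph{tube of codimension $d$} in $W$ is a set $\pi^{-1}(P')$, where $\pi$ is a linear map from $W$ onto
a space $W'$ of dimension $d$, and $P'$ is a non-empty, bounded, open and convex subset of $W'$.
\end{definition}

\begin{lemma}[one tube]\label{lem:tube}
If $P$ is a tube of codimension $d$, then $H_j(W,W\setminus P)=0$ for all $j\ne d$.
\end{lemma}
\begin{proof}
Write $P=\pi^{-1}(P')$ as in Definition~\ref{def:tube}. The space $W\setminus P$ is homeomorphic to
$(W'\setminus P')\times\ker\pi$. Choose a point of $P'$ and a sphere around it that encloses $P'$. Every ray from this
point meets $W'\setminus P'$ in a half-line, and this half-line meets the sphere. Moving along the rays is therefore a
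deformation retraction of $W'\setminus P'$ onto the sphere. So $W\setminus P$ is homotopy equivalent to $S^{d-1}$. As $W$
is contractible, $H_j(W,W\setminus P)$ is the reduced homology group $\widetilde H_{j-1}(S^{d-1})$, which is $0$ for
$j\ne d$.
\end{proof}

\begin{proposition}[avoiding tubes]\label{prop:avoid}
Let $I$ be a finite set, and for each $e\in I$ let $B_e\subseteq W$ be an open union of cells. Put
$B_X=\bigcap_{e\in X}B_e$ for $X\subseteq I$, with $B_\emptyset=W$. Assume the following.
\begin{itemize}[leftmargin=5em,labelsep=0.5em]
\item[\textup{(TUBES)}] For every non-empty $X\subseteq I$, the set $B_X$ is the union of a (possibly empty) family of
pairwise disjoint tubes, each of codimension greater than $|X|$.
\end{itemize}
Then any two $0$-cells outside $\bigcup_{e\in I}B_e$ are joined by a path of $0$-cells and $1$-cells outside
$\bigcup_{e\in I}B_e$.
\end{proposition}
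\begin{proof}
For $Y\subseteq I$, let $K_Y=W\setminus\bigcup_{e\in Y}B_e$; this is a subcomplex. For disjoint sets $X,Y\subseteq I$,
let $C(X,Y)$ be the cellular chain complex of $(K_Y,K_Y\setminus B_X)$, and let $h_j(X,Y)$ be its $j$th homology group.
The basis of $C(X,Y)$ consists of the cells that lie in $B_e$ for every $e\in X$ and for no $e\in Y$.

Let $e\in I\setminus(X\cup Y)$. As $W\setminus B_e$ is closed, the basis cells of $C(X,Y)$ outside $B_e$ span a chain
subcomplex. This subcomplex is $C(X,Y\cup\{e\})$. The quotient has the remaining cells as a basis, and it is
$C(X\cup\{e\},Y)$. So for every $j$ there is an exact sequence
\begin{equation}\label{eq:exact}
h_{j+1}(X\cup\{e\},Y)\longrightarrow h_j(X,Y\cup\{e\})\longrightarrow h_j(X,Y).
\end{equation}
We show by induction on $|Y|$ that
\begin{equation}\label{eq:vanish}
h_{|X|}(X,Y)=0\qquad\text{for all disjoint $X,Y\subseteq I$ with $X\ne\emptyset$.}
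\end{equation}

Let $Y=\emptyset$. The tubes in (TUBES) are open, connected and disjoint, so they are the components of $B_X$. Hence a
cell in $B_X$ lies in one tube $P$, and each of its facets that lies in $B_X$ lies in the same tube. So $C(X,\emptyset)$
is the direct sum, over the tubes $P$, of the cellular chain complexes of $(W,W\setminus P)$. By
Lemma~\ref{lem:tube}, none of these has homology in degree $|X|$.

For the induction step, take $j=|X|$ in \eqref{eq:exact}. Both outer groups are $0$ by the induction hypothesis, so the
middle group is $0$. This proves \eqref{eq:vanish}.

Now take $X=\emptyset$ and $j=0$ in \eqref{eq:exact}. The left group is $h_1(\{e\},Y)$, which is $0$ by
\eqref{eq:vanish}. So the map $H_0(K_{Y\cup\{e\}})\to H_0(K_Y)$ is injective. Adding the elements of $I$ one at a time,
we find that $H_0(K_I)$ embeds in $H_0(W)=\Z_2$. Thus the $0$-cells and $1$-cells of $K_I$ form a graph with at most one
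component.
\end{proof}

\section{A cell complex of real flows}\label{sec:complex}

This section applies Proposition~\ref{prop:avoid} to flows; the result is Proposition~\ref{prop:flows}. Let $G$ be a
graph, let $q\ge 1$, and let $W=\cV^q$. For $x=(x_1,\dots,x_q)\in W$ and an edge $e$, write
$x(e)=(x_1(e),\dots,x_q(e))\in\R^q$.

Put two points $x,y\in W$ in the same cell if, for all $i$ and $e$, the numbers $x_i(e)$ and $y_i(e)$ are the same
integer or lie strictly between the same two consecutive integers. These cells are the relatively open faces of a
locally finite arrangement of hyperplanes in $W$, given by equations $x_i(e)=j$ with $j\in\Z$. They are bounded. So their
closures form a complex of polytopes as in Section~\ref{sec:avoid}.

\begin{lemma}[cells of dimension $0$ and $1$]\label{lem:cells}
\leavevmode
\begin{itemize}
\item[(a)] The $0$-cells of $W$ are the $q$-tuples of integer flows.
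\item[(b)] If $x$ and $x'$ are the ends of a $1$-cell, then there are an index $i$ and a directed cycle $Q$ such that
$x'_i=x_i+\chi_Q$ and $x'_h=x_h$ for all $h\ne i$.
\end{itemize}
\end{lemma}
\begin{proof}
The cells of $\cV^q$ are the products of $q$ cells of $\cV$, so we may assume that $q=1$. For $y\in\cV$, let $S$ be the
set of edges on which $y$ is not an integer, and let $\cV_S$ be the space of real flows that vanish outside $S$. The cell
of $y$ is an open subset of $y+\cV_S$, so its dimension is $\dim\cV_S$. By the flow condition, no vertex has degree $1$
in the subgraph formed by $S$. So if $S\ne\emptyset$, then $S$ contains a cycle $Q$, and $\chi_Q\in\cV_S$. Thus the cell
has dimension $0$ exactly when $S=\emptyset$, which is (a).

If the cell has dimension $1$, it is an open segment parallel to $\chi_Q$. Its ends are integer flows by (a), so they
differ by $\lambda\chi_Q$ for a non-zero integer $\lambda$. On the closure of a cell, the value of an edge varies by at
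most $1$. So $\lambda=\pm1$, and (b) holds for one of the two directions of $Q$.
\end{proof}

Let $a_1,\dots,a_q$ generate an abelian group $A$. A $0$-cell $x$ of $W$ defines an $A$-flow $f_x$ by
\[
f_x(e)=x_1(e)a_1+\dots+x_q(e)a_q .
\]

\begin{lemma}[every flow is represented]\label{lem:onto}
Every $A$-flow of $G$ is $f_x$ for some $0$-cell $x$.
\end{lemma}
\begin{proof}
Let $f$ be an $A$-flow, and choose a maximal spanning forest of $G$. For an edge $e$ outside the forest, let $Q_e$ be its
fundamental cycle, directed along $e$, and write $f(e)=\sum_i n_{e,i}a_i$ with integers $n_{e,i}$. Put
$x_i=\sum_e n_{e,i}\chi_{Q_e}$. Then $f-f_x$ is an $A$-flow that vanishes outside a forest, so it is $0$.
\end{proof}

\begin{proposition}[a rank condition for connectedness]\label{prop:flows}
Let $a_1,\dots,a_q$ be dissociated generators of $A$. Let $I\subseteq E(G)$ satisfy
\begin{equation}\label{eq:excess}
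q\,r(X)>|X|\qquad\text{for every non-empty }X\subseteq I,
\end{equation}
and let $\varphi\colon I\to A$ be a map. Call an $A$-flow $f$ \emph{allowed} if $f(e)\ne\varphi(e)$ for all $e\in I$.
Then any two allowed flows are joined by a sequence of allowed flows in which each flow comes from the previous one by
adding $a_i\chi_Q$ for some index $i$ and some directed cycle $Q$.
\end{proposition}
\begin{proof}
For $e\in I$, let
\[
\Lambda_e=\{p\in\Z^q: p_1a_1+\dots+p_qa_q=\varphi(e)\}.
\]
For $p\in\Z^q$, let $D(p)=p+(-1,1)^q$ be the open cube of side $2$ with center $p$. If $D(p)$ meets $D(p')$, then
$p-p'\in\{-1,0,1\}^q$. If also $p,p'\in\Lambda_e$, then $\sum_i(p_i-p_i')a_i=0$, and so $p=p'$ by
Definition~\ref{def:diss}. Thus the cubes $D(p)$ with $p\in\Lambda_e$ are pairwise disjoint. Put
\[
B_e=\{x\in W: x(e)\in D(p)\text{ for some }p\in\Lambda_e\}.
\]
This set is open, and it is a union of cells. The only integer point of $D(p)$ is $p$. So a $0$-cell $x$ lies in $B_e$
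if and only if $f_x(e)=\varphi(e)$, and it lies outside $\bigcup_{e\in I}B_e$ if and only if $f_x$ is allowed.

We check (TUBES). Let $X\subseteq I$ be non-empty. For each choice of points $p^e\in\Lambda_e$, one for every $e\in X$,
let
\[
P=\{x\in W: x(e)\in D(p^e)\text{ for all }e\in X\}.
\]
The set $B_X$ is the union of these sets $P$. Different choices give disjoint sets, because the cubes that belong to one
edge are disjoint. Let $\pi\colon W\to W'=(\cV|_X)^q$ be the restriction to $X$. This linear map is onto, and
$\dim W'=q\,r(X)$. We have $P=\pi^{-1}(P')$, where $P'$ is the intersection of the subspace $W'\subseteq(\R^q)^X$ with
the open box $\prod_{e\in X}D(p^e)$. The set $P'$ is bounded, convex and open in $W'$. So every non-empty $P$ is a tube
of codimension $q\,r(X)$, and (TUBES) follows from \eqref{eq:excess}.

Given two allowed flows, write them as $f_x$ and $f_{x'}$ by Lemma~\ref{lem:onto}. Proposition~\ref{prop:avoid} gives a
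path of $0$-cells and $1$-cells from $x$ to $x'$ that misses every $B_e$. The flows defined by the $0$-cells of this path
are allowed. By Lemma~\ref{lem:cells}~(b), each comes from the previous one by adding some $a_i\chi_Q$.
\end{proof}

\begin{remark}\label{rem:strict}
The inequality in \eqref{eq:excess} must be strict. Take $G=K_4$, $I=E(G)$, $\varphi=0$, and the dissociated generators
$1,2$ of $\Z_4$. Then $2r(X)>|X|$ for every non-empty proper subset $X$ of $I$, and $2r(I)=|I|=6$. But $K_4$ is not
$\Z_4$-flow-connected.
\end{remark}

\section{Finite abelian groups: proofs of Theorems \ref{thm:main}~(a), \ref{thm:values} and \ref{thm:forbidden}}
\label{sec:groups}

This section shows that three generators are enough for \eqref{eq:excess}, and that the groups in
Theorem~\ref{thm:main}~(a) have at least three dissociated generators.

\begin{lemma}[Jaeger's count]\label{lem:rank}
Let $G$ be connected, and let $X$ be a non-empty set of edges that contains no edge cut with one or two edges. Then
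$3r(X)>|X|$.
\end{lemma}
\begin{proof}
Let $c=c(G-X)$, so that $r(X)=|X|-c+1$ by \eqref{eq:rank}. If $c=1$, then $r(X)=|X|>0$. If $c\ge2$, the edges with
exactly one end in a given component of $G-X$ form an edge cut contained in $X$, so there are at least three of them. An
edge is counted in this way for at most two components. Hence $3c\le 2|X|$, and $3r(X)=3|X|-3c+3\ge|X|+3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:values}]
The components of a graph $G$ can be treated one after another, so let $G$ be connected. We may assume that $G$ has a
nowhere-zero $A$-flow; then it has no edge cut with one edge. Choose a minimal set $I\subseteq E(G)$ with the property
that every $A$-flow with no zero on $I$ is nowhere-zero. (The set $E(G)$ has this property.) If $\{e,e'\}\subseteq I$
were an edge cut with two edges, then every $A$-flow would satisfy $f(e')=\pm f(e)$, and $I\setminus\{e'\}$ would have
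the property too. So $I$ contains no edge cut with one or two edges. As $q\ge3$, Lemma~\ref{lem:rank} gives
\eqref{eq:excess}. Apply Proposition~\ref{prop:flows} with $\varphi=0$; by the choice of $I$, the allowed flows are
exactly the nowhere-zero $A$-flows.
\end{proof}

\begin{lemma}[choosing the generators]\label{lem:gens}
A finite abelian group $A$ has dissociated generators $a_1,\dots,a_q$ with $q\ge3$ if and only if $|A|\ge8$ and
$A\not\cong\Z_3\times\Z_3$.
\end{lemma}
\begin{proof}
Three dissociated elements have eight different subset sums, so they need $|A|\ge 8$. Any three elements of
$\Z_3\times\Z_3$ are linearly dependent over the field $\Z_3=\{-1,0,1\}$, so they are not dissociated.

Conversely, let $|A|\ge8$ and $A\not\cong\Z_3\times\Z_3$. Write $A=\Z_{d_1}\times\dots\times\Z_{d_s}$ with $d_1\ge2$ and
$d_1\mid d_2\mid\dots\mid d_s$.

If $s\ge3$, take the $s$ standard generators.

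If $s=2$, then $d_2\ge4$, since $(d_1,d_2)$ is neither $(2,2)$ nor $(3,3)$. Take $(1,0)$, $(0,1)$ and $(0,2)$. Suppose
that $(\varepsilon_1,\varepsilon_2+2\varepsilon_3)=0$ in $A$, where $\varepsilon\in\{-1,0,1\}^3$. Then
$\varepsilon_1=0$. As $|\varepsilon_2+2\varepsilon_3|\le3<d_2$, the integer $\varepsilon_2+2\varepsilon_3$ is $0$, and
so $\varepsilon=0$.

If $s=1$, take $1$, $2$ and $4$. For non-zero $\varepsilon\in\{-1,0,1\}^3$ we have
$1\le|\varepsilon_1+2\varepsilon_2+4\varepsilon_3|\le7<d_1$.
\end{proof}

\begin{proof}[Proofs of Theorems~\ref{thm:main}~(a) and~\ref{thm:forbidden}]
Choose generators as in Lemma~\ref{lem:gens}. Then Theorem~\ref{thm:values} gives Theorem~\ref{thm:main}~(a). If $G$ is
$3$-edge-connected, then $I=E(G)$ satisfies \eqref{eq:excess} by Lemma~\ref{lem:rank}, and Proposition~\ref{prop:flows}
gives Theorem~\ref{thm:forbidden}.
\end{proof}

\begin{remark}\label{rem:even}
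If all degrees of $G$ are even, then all its edge cuts have even size. The proof of Lemma~\ref{lem:rank} then gives
$4c\le2|X|$ when $c\ge 2$, and hence $2r(X)>|X|$. So $q\ge2$ is enough for these graphs. Every group with $|A|\ge4$ has
at least two dissociated generators: $1$ and $2$ if it is cyclic, and the standard generators otherwise. This gives
another proof of \cite[Theorems~2.3 and~2.4]{Goel}.
\end{remark}

\section{Integer flows: proofs of Theorems \ref{thm:main}~(b), (c) and \ref{thm:equiv}}\label{sec:int}

This section lifts chains of steps from $\cF(G,\Z_k)$ to $\cF(G,k)$. Fix a graph $G$.

\paragraph{Definitions.} Let $m\ge1$, and let $f$ be a $\Z_m$-flow, possibly with zeros. A \emph{lift} of $f$ is an
integer flow $F$ with $F\equiv f$ modulo $m$ and $|F(e)|\le m-1$ for all $e$. The $k$-flows are exactly the lifts of the
nowhere-zero $\Z_k$-flows. The following observation will be used twice.
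\begin{itemize}
\item[$(\ast)$] If an integer flow $F$ is congruent modulo $k$ to a nowhere-zero $\Z_k$-flow $f$, and $|F(e)|\le k$ for
all $e$, then $F$ is a lift of $f$.
\end{itemize}
Indeed, the values $\pm k$ would be zeros of $f$.

A \emph{conformal decomposition} of an integer flow $\psi$ is an expression $\psi=\chi_{C_1}+\dots+\chi_{C_s}$ with
directed cycles $C_j$ such that every non-zero value $\chi_{C_j}(e)$ has the sign of $\psi(e)$. An edge $e$ then lies on
exactly $|\psi(e)|$ of the cycles. Every integer flow has a conformal decomposition. To find one, direct each edge with
$\psi(e)\ne0$ so that its value is positive. By the flow condition these edges, if there are any, contain a cycle $C$ that
follows their directions. Subtract $\chi_C$ and repeat.

The next three lemmas are known. Lemma~\ref{lem:lift} is due to Tutte \cite{Tutte}. Lemma~\ref{lem:fibre} is
\cite[Lemma~7.4]{Goel}, where it is traced to \cite{EHLMNS}, and Lemma~\ref{lem:two} is \cite[Lemma~7.6]{Goel}. Each
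takes only a few lines to prove.

\begin{lemma}[lifts exist]\label{lem:lift}
For $m\ge1$, every $\Z_m$-flow $f$ has a lift.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:onto} with $q=1$ and $a_1=1$, some integer flow $F_0$ is congruent to $f$ modulo $m$. Let $z$ be a
vertex of the closure of the cell of $\cV$ that contains $F_0/m$. Then $z$ is an integer flow by
Lemma~\ref{lem:cells}~(a), and $|F_0(e)/m-z(e)|<1$ for all $e$. So $F_0-mz$ is a lift of $f$.
\end{proof}

\begin{lemma}[two lifts of one flow]\label{lem:fibre}
All lifts of a nowhere-zero $\Z_k$-flow lie in one component of $\cF(G,k)$.
\end{lemma}
\begin{proof}
If $F$ and $F'$ are two lifts, then $(F'-F)/k$ is an integer flow with values in $\{-1,0,1\}$. The cycles $C_j$ of a
conformal decomposition of it are edge-disjoint. Add the flows $k\chi_{C_j}$ to $F$ one at a time. Each edge always
carries its value in $F$ or its value in $F'$, so this is a walk in $\cF(G,k)$.
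\end{proof}

For a nowhere-zero $\Z_k$-flow $f$, let $[f]$ be the component of $\cF(G,k)$ that contains the lifts of $f$.

\begin{lemma}[the value $2$]\label{lem:two}
Let $k\ge3$. If $f$ and $f'=f+2\chi_Q$ are nowhere-zero $\Z_k$-flows, then $[f]=[f']$.
\end{lemma}
\begin{proof}
Let $M$ be a lift of the $\Z_k$-flow $f+\chi_Q$, which may have zeros. By $(\ast)$, the flows $M-\chi_Q$ and $M+\chi_Q$
are lifts of $f$ and $f'$. They are adjacent in $\cF(G,k)$.
\end{proof}

The next lemma is the new tool of this section.

\begin{lemma}[a value that divides $k$]\label{lem:divisor}
Let $k=tm$ with integers $t\ge1$ and $m\ge2$. If $f$ and $f'=f+t\chi_Q$ are nowhere-zero $\Z_k$-flows, then $[f]=[f']$.
\end{lemma}
\begin{proof}
As $t$ divides $k$, the residues of $f$ modulo $t$ form a $\Z_t$-flow. Let $R$ be a lift of it; thus $R\equiv f$ modulo
$t$, and $|R(e)|\le t-1$ for all $e$. Take a conformal decomposition
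\[
\chi_Q-mR=\chi_{C_1}+\dots+\chi_{C_s}.
\]
If $R(e)=0$, the left side has absolute value at most $1$ on $e$, so $e$ lies on at most one of the cycles $C_j$. If
$R(e)\ne0$, the left side has the sign of $-R(e)$ on $e$, because $m\ge2$. Hence
\begin{equation}\label{eq:signs}
R(e)\,\chi_{C_j}(e)\le0\qquad\text{for all $e$ and $j$.}
\end{equation}

For $0\le j\le s$, define the $\Z_k$-flow $f_j=f+t(\chi_{C_1}+\dots+\chi_{C_j})$. Then $f_0=f$ and
$f_s=f+t\chi_Q-kR=f'$. Every $f_j$ is nowhere-zero. Indeed, if $R(e)\ne0$, then $f_j(e)\equiv R(e)\not\equiv0$ modulo
$t$. If $R(e)=0$, the value on $e$ changes at most once in the sequence, so $f_j(e)$ is $f(e)$ or $f'(e)$.

It remains to show that $[f_{j-1}]=[f_j]$ for $1\le j\le s$. The $\Z_k$-flow $f_{j-1}-R$ has its values in the subgroup
generated by $t$, which is isomorphic to $\Z_m$. By Lemma~\ref{lem:lift}, there is an integer flow $U$ with
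$|U(e)|\le m-1$ for all $e$ and $tU\equiv f_{j-1}-R$ modulo $k$. Put
\[
F=R+tU,\qquad F'=(R+t\chi_{C_j})+tU .
\]
Then $F\equiv f_{j-1}$ and $F'\equiv f_j$ modulo $k$. On every edge $e$ we have $|tU(e)|\le k-t$ and $|R(e)|<t$, and
\eqref{eq:signs} gives $|R(e)+t\chi_{C_j}(e)|\le t$. So all values of $F$ and $F'$ are at most $k$ in absolute value. By
$(\ast)$, they are lifts of $f_{j-1}$ and $f_j$. As $F'-F=t\chi_{C_j}$, they are adjacent in $\cF(G,k)$.
\end{proof}

\begin{proposition}[lifting a chain]\label{prop:transfer}
Let $k\ge3$. Suppose that any two nowhere-zero $\Z_k$-flows of $G$ are joined by a chain of steps, each of whose values
is, up to sign, $2$ or a positive divisor of $k$ less than $k$. Then $G$ is $k$-flow-connected.
\end{proposition}
\begin{proof}
By Lemmas~\ref{lem:two} and~\ref{lem:divisor}, the component $[f]$ is the same for all nowhere-zero $\Z_k$-flows $f$.
Every $k$-flow is a lift of some such $f$, so it lies in this component.
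\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}~(b) and (c)]
(b) Let $t$ be the largest divisor of $k$ that is less than $k$. As $k$ is composite, $t\ge\sqrt k$. So $t\ge4$ if
$k\ge10$, and $t=4$ if $k=8$. Also $k\ge2t\ge t+4$. For a non-zero $\varepsilon\in\{-1,0,1\}^3$ we therefore have
\[
1\le|\varepsilon_1+2\varepsilon_2+t\varepsilon_3|\le t+3<k .
\]
Thus $1,2,t$ are dissociated generators of $\Z_k$. By Theorem~\ref{thm:values}, any two nowhere-zero $\Z_k$-flows are
joined by steps with values $\pm1$, $\pm2$ and $\pm t$, and Proposition~\ref{prop:transfer} applies.

(c) Let $k'$ be the even number in $\{k,k+1\}$. Then $k'\ge8$, so $\cF(G,k')$ is connected by (b). It contains every
$k$-flow and is a subgraph of $\cF(G,k+1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
Reduction modulo $k$ maps the $k$-flows onto the nowhere-zero $\Z_k$-flows, by Lemma~\ref{lem:lift}, and it maps adjacent
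flows to equal or adjacent flows. So a $k$-flow-connected graph is $\Z_k$-flow-connected; this is
\cite[Observation~2.5]{EHLMNS}. The converse holds for $k\ge8$ by Theorem~\ref{thm:main}~(b). For $k=4$ and $k=6$, every
non-zero element of $\Z_k$ is, up to sign, a divisor of $k$ less than $k$, so the converse is
Proposition~\ref{prop:transfer}.
\end{proof}

\end{document}
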